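# Long Strings of Consecutive Genera of Supersingular Curves

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this note is to produce, in every characteristic $p\ge5$, long intervals in which *every* integer is the genus of a supersingular curve over $\mathbb F_p$. Curves are smooth, projective and geometrically irreducible. A curve is *supersingular* if its jacobian is geometrically isogenous to a power of a supersingular elliptic curve.

Van der Geer and van der Vlugt [G-V] proved that all genera occur over $\mathbb F_2$. Whether all genera occur for odd $p$ is open; see [P, §2]. The fibre products of [G-V] give the genera with $p$-adic digits $0$ and $(p-1)/2$, and Karemaker and Pries give a similar set [P, Cor. 2.6]. Genus $4$ occurs for all $p$ [K-H-S], and genus $5$ is treated in the recent preprint [X]. Re found curves for most $g\le100$ when $p\le 23$; see [G, §13]. Booher and Pries [B-P] and Schmidt [S] fix the genus and study the primes at which a quotient of a Fermat curve is supersingular. None of these results provides arbitrarily many consecutive genera in a fixed odd characteristic.

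We prove the following. Fix $p\ge5$ and $c<1/10$. For every large $x$ the interval $[x,2x]$ contains
$$\exp\big((\log x)^c\big)$$
consecutive integers, each of which is the genus of a supersingular curve over $\mathbb F_p$. There are $x^{1-o(1)}$ disjoint strings of this kind, and they can be chosen to work for any given finite set of primes $p\geq 5$ at once. Together with [G-V], this shows that the set of genera has upper Banach density $1$ in every characteristic other than $3$. In characteristic $3$ we obtain all genera $g\not\equiv2\pmod 3$ in strings of the same length. We do not settle whether every genus occurs.

The curves are cyclic quotients of one Fermat curve of degree $N$, whose supersingularity is classical (cf. [S-K]). Their genera are given by $2g-2=N-d_1-d_2-d_3$, where the $d_i$ are pairwise coprime divisors of $N$. We choose $N$ so that sums of three such divisors fill a long interval.

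This additive problem is related to those for smooth numbers studied by Balog and Sárközy [B-S] and by Harper [H]. The plan of combining bilinear estimates with a moment of order larger than $2$ is taken from [H]. Our primes are restricted to certain residue classes, so we prove the required estimates directly.

## §1 Quotients of Fermat curves

We start with a standard computation.

**(1.1) Proposition.** *Let $d_1,d_2,d_3$ be pairwise coprime positive divisors of $N$, one of which is even if $N$ is even. There are positive integers $a_1,a_2$ with the following property. Whenever $p$ is a prime and $N\mid p^k+1$ with $k\ge1$, the equation*
$$w^N=t^{a_1}(1-t)^{a_2}$$
*defines a curve over $\mathbb F_p$ whose genus $g$ satisfies*
$$2g-2=N-d_1-d_2-d_3. \tag{1}$$
*This curve is maximal over $\mathbb F_{p^{2k}}$, hence supersingular if $g>0$.*

**Proof.** We first find $a_1,a_2,a_3$ with $a_1+a_2+a_3\equiv0\pmod N$ and $\gcd(a_i,N)=d_i$. It suffices to do this modulo each prime power $\ell^e\,\|\,N$. If $\ell\nmid d_1d_2d_3$, then $\ell$ is odd and we take $(1,1,-2)$. If, say, $\ell^f\,\|\,d_1$ with $f\ge1$, we take $(\ell^f,1,-1-\ell^f)$.

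Since $\gcd(N,a_1,a_2)=1$, the equation defines a geometrically irreducible tame cover of $\mathbb P^1$ of degree $N$. It is unramified outside $0,1,\infty$, and the fibres over these points have $d_1,d_2,d_3$ elements. The Hurwitz formula gives (1).

Put $m=p^k+1$. The Hermitian curve $u^m+v^m=1$ covers our curve by
$$t=u^m,\qquad w=(u^{a_1}v^{a_2})^{m/N}.$$
All Frobenius eigenvalues of the Hermitian curve over $\mathbb F_{p^{2k}}$ equal $-p^k$. The same then holds for our curve, whose jacobian is an isogeny factor of the Hermitian jacobian. $\square$

From now on $\Sigma$ is either a non-empty finite set of primes $\ge5$, or the set $\{3\}$. Put $W=4\prod_{p\in\Sigma}p$. Let $\mathcal B$ be the group of squares in $(\mathbb Z/W)^*$, and let $\mathcal A$ be its coset
$$\mathcal A=\Big\{a:\ a\equiv3 \ (\mathrm{mod}\ 4),\ \Big(\frac{-a}{p}\Big)=-1\text{ for all }p\in\Sigma\Big\}.$$
We call a prime *admissible* if its class modulo $W$ lies in $\mathcal A$.

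**(1.2) Lemma.** *Let $N$ be a product of distinct admissible primes and let $p\in\Sigma$. Then $N\mid p^k+1$ for some odd $k$. If $p=3$, then also $4N\mid p^k+1$.*

**Proof.** For admissible $\ell$, quadratic reciprocity gives $(p/\ell)=(-\ell/p)=-1$. So $p^{(\ell-1)/2}\equiv-1\pmod\ell$, and $(\ell-1)/2$ is odd. Take $k=\prod_{\ell\mid N}(\ell-1)/2$. Finally, $4\mid 3^k+1$ for odd $k$. $\square$

**(1.3) Lemma.** *The congruence*
$$b\equiv\kappa\rho_1+\rho_2+\rho_3\p    mod W,\qquad \rho_1,\rho_2,\rho_3\in\mathcal A\cup\mathcal B, \tag{2}$$
*is soluble*

i) *with $\kappa=1$, if $3\notin\Sigma$ and $b$ is odd;*

ii) *with $\kappa\in\{2,4\}$, if $\Sigma=\{3\}$, $b$ is even and $b\not\equiv2\pmod3$.*

**Proof.** i) Take $\rho_1\in\mathcal A$ and $\rho_2\in\mathcal B$, and choose the coset of $\rho_3$ so that (2) holds modulo $4$. Modulo each $p\in\Sigma$, each $\rho_i$ then ranges freely over a set of $(p-1)/2$ classes. For $p\ge7$ the three sets sum to $\mathbb F_p$ by the Cauchy–Davenport theorem. For $p=5$ we have $\{\pm1\}+\{\pm2\}=\mathbb F_5^*$, and adding any two-element set gives $\mathbb F_5$.

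ii) Here $W=12$, $\mathcal A=\{7\}$ and $\mathcal B=\{1\}$. With $\kappa\rho_1\in\{2,4\}$ and $\rho_2+\rho_3\in\{2,8\}$ we obtain the required classes $0,4,6,10$. $\square$

## §2 The construction

**(2.1) Theorem.** *Fix $\Sigma$ and $0<c<1/10$. For all sufficiently large $x$ the interval $[x,2x]$ contains $x^{1-o(1)}$ disjoint strings, each of at least $\exp((\log x)^c)$ consecutive integers, with the following property.*

i) *If $3\notin\Sigma$, then for every $g$ in these strings and every $p\in\Sigma$ there is a supersingular curve of genus $g$ over $\mathbb F_p$.*

ii) *If $\Sigma=\{3\}$, then for every $g\not\equiv2\pmod3$ in these strings there is a supersingular curve of genus $g$ over $\mathbb F_3$.*

The theorem rests on the next proposition, which is proved in Sections 3 and 4. Let $N_y$ denote the product of the admissible primes $\le y$.

**(2.2) Proposition.** *Fix $0<c<1/10$. For every sufficiently large $y$ there is a real number $H\ge\exp(y^c)$ with the following property. Let $\kappa\in\{1,2,4\}$, and let $b\in[10H,11H]$ be an integer for which (2) is soluble. Then*
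$$b=\kappa D_1+D_2+D_3$$
*for some positive integers $D_i$ with $D_1D_2D_3\mid N_y$.*

**Proof of Theorem (2.1).** Choose $c'<1/10$ and $0<s<1$ with $c's>c$. Apply (2.2) with the exponent $c'$ and with $y=(\log x)^s$. We have $N_y\le4^y=x^{o(1)}$. Also $H\le N_y$, because any $b$ represented in (2.2) is at most $6N_y$.

Put $N=\ell N_y$ in case i) and $N=4\ell N_y$ in case ii), where $\ell$ is an admissible prime such that $3x<N\le4x$. By the prime number theorem for arithmetic progressions there are $x^{1-o(1)}$ choices of $\ell$, and all exceed $y$. By (1.2), for each $p\in\Sigma$ the number $N$ divides some $p^k+1$.

Consider the integers $g$ for which
$$b=N+2-2g$$
lies in $[10H,11H]$. They form a string in $[x,2x]$ of length at least $H/2-1\ge\exp((\log x)^c)$. Different primes $\ell$ give disjoint strings, since $H\le N_y$.

In case i) the number $b$ is odd. In case ii) it is even, and $b\equiv g\pmod 3$ because $N\equiv1\pmod3$. Thus (1.3) and (2.2) apply to every $g$ in the statement. Now use (1.1) with $(d_1,d_2,d_3)=(\kappa D_1,D_2,D_3)$. $\square$

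The proof shows that, for given $g$, one equation serves for all $p\in\Sigma$. For given $p$, all the curves in one string are maximal over the same finite field.

**Example.** For $\Sigma=\{5\}$ the admissible primes are those congruent to $3$ or $7$ modulo $20$. Take $N=3\cdot7\cdot23\cdot43\cdot47=976143$. The triples
$$(1,1,43),\ (1,3,43),\ (1,1,47),\ (1,7,43),\ (3,7,43),\ (1,7,47),\ (3,7,47)$$
have sums $45,47,\dots,57$. So every $g$ with $488044\le g\le488050$ is the genus of a supersingular curve over $\mathbb F_5$.

## §3 Exponential sums over divisors

We shall choose the $D_i$ of (2.2) at random. Fix $\eta,\theta,\varepsilon$ with
$$0<\varepsilon<1,\qquad c(1+\varepsilon)<\eta<\theta<1/10,$$
and put $\gamma=1/10-\theta$. Implied constants may depend on these numbers and on $W$, but not on $b$. Define $Q$ by $y=16Q^{1+\varepsilon}$, and put
$$\mathcal L=\log Q,\qquad j=\lfloor Q^\eta\rfloor .$$
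Throughout, $Q$ is large. We write $e(\alpha)=e^{2\pi i\alpha}$, $\|\alpha\|$ for the distance to the nearest integer, and $\tau$ for the divisor function.

Fix a class $\sigma\in\mathcal A$. For $i=1,\dots,j$ we successively choose a number $Q_i\in[Q,2Q]$ and three sets $P_{i,1},P_{i,2},P_{i,3}$. Each set is to consist of $s_i=\lfloor Q/(i\mathcal L^4)\rfloor$ primes $\ell\equiv\sigma\pmod W$ with
$$Q_i<\ell\le Q_i\Big(1+\frac1{i\mathcal L^2}\Big),\qquad \ell\le 2Q, \tag{3}$$
and all $3j$ sets are to be disjoint.

This is possible. There are $\gg Q/\mathcal L$ primes of class $\sigma$ in $(Q,2Q]$, and we use only $O(Q/\mathcal L^3)$ of them in all. At step $i$ we cut $(Q,2Q]$ into $\lceil i\mathcal L^2\rceil$ equal intervals. One of them contains $\gg Q/(i\mathcal L^3)$ unused primes of this class, which is more than $3s_i$.

We set
$$H=Q^\varepsilon Q_1\cdots Q_j .$$
Then $H\ge\exp(y^c)$ and $Q^j=H^{1-o(1)}$.

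Now fix $\kappa,b,\rho_1,\rho_2,\rho_3$ as in (2.2). For $\nu=1,2,3$ choose $k_\nu\in\{j-1,j\}$ such that $\rho_\nu\sigma^{-k_\nu}\in\mathcal A$. Put
$$(\lambda_1,\lambda_2,\lambda_3)=(1/\kappa,2,4),\qquad L_\nu=\frac{\lambda_\nu H}{Q_1\cdots Q_{k_\nu}} .$$
Let $P_{0,\nu}$ be the set of all primes in $(L_\nu,2L_\nu]$ of class $\rho_\nu\sigma^{-k_\nu}$. Since $L_\nu$ equals $\lambda_\nu Q^\varepsilon$ or $\lambda_\nu Q^\varepsilon Q_j$, all the sets $P_{i,\nu}$ with $i\ge0$ are disjoint. They consist of admissible primes $\le y$.

Choose $\ell_{i,\nu}\in P_{i,\nu}$ uniformly and independently, and put
$$D_\nu=\prod_{i=0}^{k_\nu}\ell_{i,\nu},\qquad f_\nu(\alpha)=\mathbb E\,e(\alpha D_\nu).$$
Then $D_1D_2D_3$ always divides $N_y$.

In the rest of this section we omit the index $\nu$. By (3), a product of some of the $\ell_i$ with $i\ge1$ exceeds the corresponding product of the $Q_i$ by a factor $1+O(1/\mathcal L)$. In particular
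$$H/4\le D\le9H. \tag{4}$$
For $1\le i\le j$ we have
$$\frac1{s_i}\le\frac{4i\mathcal L^4}{2Q},\qquad 4i\mathcal L^4\le Q^\theta. \tag{5}$$
Hence $\ell_i$ takes any given value $\ell$ with probability at most $\ell^{\theta-1}$. The same is true for $\ell_0$ by the prime number theorem for arithmetic progressions. As the sets $P_i$ are disjoint, any product $n$ of a fixed subset of the random primes $\ell_i$ satisfies
$$\Pr(d\mid n)\le d^{\theta-1}\qquad\text{for all }d\ge1. \tag{6}$$

We need Vinogradov's bilinear estimate in the following form.

**(3.1) Lemma.** *Let $U\le A$ and $V\le B$ be independent random positive integers, with largest point probabilities $\pi_U$ and $\pi_V$. Let $0<T\le\min(A,B)$. Suppose that $\|t\xi\|>T/(AB)$ for all integers $1\le t\le T$. Then*
$$|\mathbb E\,e(\xi UV)|^2\ll\pi_U\pi_V\,\frac{AB\log(2AB)}{T}.$$

**Proof.** For $T<1$ this is trivial, since $\pi_U\pi_VAB\ge1$. Otherwise Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le AB/T$ and $|q\xi-a|\le T/(AB)$. The hypothesis forces $q>T$. By Cauchy's inequality in the variable $U$,
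$$|\mathbb E\,e(\xi UV)|^2\ll\pi_U\pi_V\sum_{|t|\le B}\min\big(A,\|t\xi\|^{-1}\big).$$
Since $|\xi-a/q|\le q^{-2}$, the points $t\xi$ are $1/(2q)$-separated modulo $1$ when $t$ runs over an interval of length $q/2$. The sum is therefore $\ll(B/q+1)(A+q\log2q)$, which gives the claim. $\square$

For $\alpha\in\mathbb R/\mathbb Z$ define
$$h(\alpha)=\min_{q\ge1}\ \max\big(q,\,H\|q\alpha\|\big)\ \ge1 .$$
If $h(\alpha)\le R$, then $\alpha$ lies in one of the arcs
$$I(a,q)=\Big\{\frac aq+\beta:\ |\beta|\le\frac R{qH}\Big\},\qquad q\le R,\quad \gcd(a,q)=1 .$$

**(3.2) Lemma.** *Let $1\le R\le Q^{j/2-2}$. Then*

i) $|f(\alpha)|\ll\mathcal L^5R^{\theta-1/2+\gamma}$ *whenever $R/2<h(\alpha)\le R$;*

ii) $\displaystyle\int_{h(\alpha)\le R}|f(\alpha)|^2\,d\alpha\ll\mathcal L^8R^{4\theta+\gamma}H^{-1}.$

**Proof.** Let $r$ be the least positive integer with $Q^r\ge5R$. Then $Q^{r-1}<5R$, and so $2r\le j-1$. Write $D=nUV$ with
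$$U=\ell_1\cdots\ell_r,\qquad V=\ell_{r+1}\cdots\ell_{2r}.$$
The variables $n,U,V$ are independent. Put $M=Q_1\cdots Q_{2r}$. By (4),
$$M\ge25R^2,\qquad \frac H{8M}\le n\le\frac{9H}M. \tag{7}$$
Each value of $UV$ has probability $\pi_U\pi_V$. By (5),
$$M\pi_U\pi_V\le\prod_{i=1}^{2r}4i\mathcal L^4\le32\,\mathcal L^8Q^{\theta(2r-2)}\ll\mathcal L^8R^{2\theta}. \tag{8}$$
Put $F(\xi)=\mathbb E\,e(\xi UV)$, so that $f(\alpha)=\mathbb E\,F(n\alpha)$.

i) Write $\alpha=a/q+\beta\in I(a,q)$. Since $h(\alpha)>R/2$, we have
$$\max(q,\,qH|\beta|)>R/2. \tag{9}$$
Fix a value of $n$, and put $d=\gcd(n,q)$, $q'=q/d$ and $T=R/(4d)$. Then $n\alpha=a'/q'+n\beta$ with $\gcd(a',q')=1$. We claim that
$$\|tn\alpha\|>T/(4M)\qquad\text{for }1\le t\le T.$$

By (7) we have $|tn\beta|\le1/(4q)$. If $q'\nmid t$, it follows that
$$\|tn\alpha\|\ge3/(4R)>T/(4M).$$
If $q'\mid t$, then $q\le dT=R/4$. So (9) gives $|\beta|>R/(2qH)$, and
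$$\|tn\alpha\|=tn|\beta|>q'\cdot\frac H{8M}\cdot\frac R{2qH}=\frac T{4M}.$$
This proves the claim.

Apply (3.1) with $A=2Q_1\cdots Q_r$ and $B=2Q_{r+1}\cdots Q_{2r}$, so that $AB=4M$. Using (8) and $\log(8M)\ll\mathcal L\log2R$, we find
$$|F(n\alpha)|\ll\mathcal L^5R^{\theta-1/2}(d\log2R)^{1/2}.$$
By (6), the mean of $d^{1/2}$ over $n$ is at most $\sum_{d\mid q}d^{\theta-1/2}\le\tau(q)$. Since $\tau(q)(\log2R)^{1/2}\ll R^\gamma$, this proves i).

ii) For $\alpha\in I(a,q)$ we split the expectation according to the value of $\gcd(n,q)$. Cauchy's inequality and (6) give
$$|f(\alpha)|^2\le\tau(q)\sum_{d\mid q}d^{\theta-1}\,\mathbb E\big[\mathbf 1_{\gcd(n,q)=d}\,|F(n\alpha)|^2\big]. \tag{10}$$

Fix $n$ and a divisor $d$ of $n$, and consider the arcs $I(a,q)$ with $\gcd(n,q)=d$. Multiplication by $n$ takes $I(a,q)$ injectively into the arc of radius $9R/(q'M)$ about the reduced fraction $a'/q'$, where $q'=q/d$. Each fraction $a'/q'$ modulo $1$ arises at most $d$ times. The arcs about distinct fractions are disjoint, because $M>18R^2$. By Parseval's identity, (7) and (8),
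$$\sum_{\substack{q\le R\\ \gcd(n,q)=d}}\ \sum_a\int_{I(a,q)}|F(n\alpha)|^2d\alpha\ \le\ \frac dn\int_0^1|F|^2\ =\ \frac dn\,\pi_U\pi_V\ \ll\ \frac{d\,\mathcal L^8R^{2\theta}}H .$$
Inserting this in (10), we see that the integral in ii) is
$$\ll\frac{\mathcal L^8R^{2\theta+\gamma}}H\sum_{d\le R}d^\theta\Pr(d\mid n).$$
The last sum is $\ll R^{2\theta}$ by (6). $\square$

**(3.3) Corollary.** *Let $R_0$ be a power of $2$ with $1/2\le R_0\le H$. Then*
$$\int_{h(\alpha)>R_0}|f(\alpha)|^3\,d\alpha\ll\mathcal L^{13}R_0^{-\gamma}H^{-1}.$$

**Proof.** Let $R_1=H^{1/2-o(1)}$ be the largest power of $2$ not exceeding $Q^{j/2-2}$. For $1\le R\le R_1$, Lemma (3.2) bounds the contribution of $R/2<h(\alpha)\le R$ by
$$\ll\mathcal L^{13}R^{5\theta-1/2+2\gamma}H^{-1}=\mathcal L^{13}R^{-3\gamma}H^{-1}.$$
We sum this over the powers of $2$ in $(R_0,R_1]$.

If $h(\alpha)>R_1$, apply (3.1) with $U=\ell_1\cdots\ell_{\lfloor j/2\rfloor}$, $V=D/U$ and $T=R_1/4$. Take for $A$ and $B$ the largest values of $U$ and $V$. Both exceed $T$, and $H/4\le AB\le 9H$, so the hypothesis of (3.1) holds for $\xi=\alpha$. By (4) and (6),
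$$\int_0^1|f|^2=\pi_U\pi_V\ll H^{\theta-1}.$$
Thus $|f(\alpha)|\le H^{\theta/2-1/4+o(1)}$, and these $\alpha$ contribute at most
$$H^{-1+3\theta/2-1/4+o(1)}\ll H^{-11/10}\le R_0^{-\gamma}H^{-1}.\qquad\square$$

## §4 Sums of three divisors

**Proof of Proposition (2.2).** It suffices to show that
$$\Pr(\kappa D_1+D_2+D_3=b)=\int_0^1f_1(\kappa\alpha)f_2(\alpha)f_3(\alpha)e(-b\alpha)\,d\alpha \tag{11}$$
is positive.

Let $R_0$ be a power of $2$ with $R_0\asymp\mathcal L^{21/\gamma}$. Let $\mathfrak M$ be the union of the disjoint arcs $|\alpha-a/q|\le R_0/H$ with $q\le R_0$ and $\gcd(a,q)=1$. Outside $\mathfrak M$ we have $h(\alpha)>R_0$. Corollary (3.3) with the parameter $1/2$ gives
$$\int_0^1|f_1(\kappa\alpha)|^3d\alpha=\int_0^1|f_1(\alpha)|^3d\alpha\ll\mathcal L^{13}/H.$$
By Hölder's inequality and (3.3), the complement of $\mathfrak M$ therefore contributes
$$\ll\mathcal L^{13}R_0^{-2\gamma/3}H^{-1}\ll\frac1{\mathcal LH} \tag{12}$$
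to (11).

On $\mathfrak M$ we fix the values of $n_\nu=D_\nu/\ell_{0,\nu}$ and average only over the three primes $\ell_{0,\nu}$. All estimates will be uniform in the $n_\nu$. Note that $n_\nu\equiv\sigma^{k_\nu}\pmod W$, and that $n_\nu$ is prime to every $q\le R_0$. Put $(\kappa_1,\kappa_2,\kappa_3)=(\kappa,1,1)$.

Let $S_\nu(a/q)$ be the mean of $e(a\kappa_\nu z/q)$ over the reduced classes $z$ modulo $\operatorname{lcm}(q,W)$ with $z\equiv\rho_\nu\pmod W$. Let $t_\nu$ be independent real random variables on $(L_\nu,2L_\nu]$ with densities proportional to $1/\log t$. Put
$$Z_\nu=\kappa_\nu n_\nu t_\nu,\qquad J_\nu(\beta)=\mathbb E\,e(\beta Z_\nu).$$
We have $\log L_\nu\asymp\mathcal L$ and $n_\nu L_\nu\asymp H$. The Siegel–Walfisz theorem [D, Ch. 22] and partial summation give, for $a/q+\beta\in\mathfrak M$,
$$\mathbb E\big[e\big((a/q+\beta)\kappa_\nu D_\nu\big)\ \big|\ n_\nu\big]=S_\nu(a/q)J_\nu(\beta)+O(R_0^{-4}).$$
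The measure of $\mathfrak M$ is $O(R_0^3/H)$. Its contribution, for fixed $n_\nu$, is therefore
$$\sum_{q\le R_0}G(q)\cdot\int_{|\beta|\le R_0/H}J_1(\beta)J_2(\beta)J_3(\beta)e(-b\beta)\,d\beta+o(1/H), \tag{13}$$
where
$$G(q)=\sum_{a\in(\mathbb Z/q)^*}S_1(a/q)S_2(a/q)S_3(a/q)\,e(-ab/q).$$

We first evaluate the integral. Integration by parts gives $J_\nu(\beta)\ll(1+H|\beta|)^{-1}$, so we may extend it to $\mathbb R$ with error $o(1/H)$. It then equals the density of $Z_1+Z_2+Z_3$ at $b$. The variables $Z_\nu/H$ are asymptotically uniform on $[1,2]$, $[2,4]$ and $[4,8]$; their densities, and the endpoints of their supports, have relative error $O(1/\mathcal L)$. Since $10\le b/H\le11$, the number $b-Z_1-Z_2$ lies in the support of $Z_3$ with probability $1-o(1)$. So the integral is $(1+o(1))/(4H)$.

The function $G$ is multiplicative by the Chinese remainder theorem. Let $\ell$ be a prime and $m\ge1$.

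Suppose that $\ell\mid W$. If $\ell^m\nmid W$, then $S_2(a/\ell^m)=0$, so $G(\ell^m)=0$. If $\ell^m\mid W$, then (2) gives $G(\ell^m)=\varphi(\ell^m)$.

Suppose that $\ell\nmid W$. Then $\ell$ is odd and $S_\nu(a/\ell^m)=\mu(\ell^m)/\varphi(\ell^m)$. Hence $|G(\ell)|\le(\ell-1)^{-2}$, and $G(\ell^m)=0$ for $m\ge2$.

It follows that $\sum_qG(q)$ converges absolutely, uniformly in $b$, and that
$$\sum_{q\ge1}G(q)\ \ge\ W\prod_{\ell\ge3}\Big(1-\frac1{(\ell-1)^2}\Big)>0 .$$

Thus the real part of (13) is $\gg1/H$, uniformly in $b$ and the $n_\nu$. Averaging over the $n_\nu$ and using (12), we conclude that (11) is positive for all sufficiently large $Q$. $\square$

## References

[B-S] A. Balog, A. Sárközy: On sums of integers having small prime factors I. *Studia Sci. Math. Hungar.* **19** (1984), 35–47.

[B-P] J. Booher, R. Pries: Supersingular curves via the Shimura–Taniyama method. Preprint.

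[D] H. Davenport: *Multiplicative Number Theory*, third edition. Springer, New York 2000.

[G] G. van der Geer: Curves over finite fields and moduli spaces. arXiv:2112.08704.

[G-V] G. van der Geer, M. van der Vlugt: On the existence of supersingular curves of given genus. *J. reine angew. Math.* **458** (1995), 53–61.

[H] A. J. Harper: Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers. *Compositio Math.* **152** (2016), 1121–1158.

[K-H-S] M. Kudo, S. Harashita, H. Senda: The existence of supersingular curves of genus 4 in arbitrary characteristic. arXiv:1903.08095.

[P] R. Pries: Current results on Newton polygons of curves. arXiv:1806.04654.

[S] D. Schmidt: Ekedahl–Oort types and Newton polygons of abelian covers of $\mathbf P^1$ branched at three points. arXiv:2602.07693.

[S-K] T. Shioda, T. Katsura: On Fermat varieties. *Tôhoku Math. J.* **31** (1979), 97–115.

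[X] The existence of supersingular curves of genus five with a prescribed elliptic quotient in every odd characteristic. Preprint, arXiv:2612.46734.
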